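\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\operatorname{f.p.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Stability thresholds in the NLS--IDD model]{Stability thresholds for periodic waves in the model with intensity--dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the energetic stability of the two families of real periodic standing waves in the nonlinear Schr\"odinger equation with intensity-dependent dispersion, for every period $L$ and every frequency. Natali, Pelinovsky, and Wang reduced this problem to the sign of the derivative of the mass with respect to the frequency, and conjectured from numerical data that each family loses stability exactly once. We prove that every critical point of the mass is a nondegenerate maximum. It follows that their conjecture is true if and only if $L>2\pi/\sqrt[4]{3}$. For shorter periods all even waves are unstable, whereas the odd waves keep a unique threshold, which tends to $-\infty$ as $L\to0$. We also prove that the bright solitons have a unique stability threshold.
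\end{abstract}

\maketitle

\section{Introduction}

This paper concerns standing waves of the nonlinear Schr\"odinger equation with intensity-dependent dispersion (the NLS--IDD equation),
\begin{equation}\label{NLS}
iu_t+(1-|u|^2)u_{xx}+|u|^2u=0,
\end{equation}
where $u=u(t,x)\in\mathbb C$ is either $L$-periodic in $x$ or decays as $|x|\to\infty$.

\subsection{Background and motivations}

Equation \eqref{NLS} is a continuum limit of the Salerno lattice. Kevrekidis, Pelinovsky, and Ross \cite{KPR} showed that it has smooth bright solitons for frequencies $\omega\in(0,1)$, and that these are constrained minimizers of the energy when the mass increases with $\omega$. Their computations indicated two changes of stability, with a second stable interval near $\omega=1$.

Natali, Pelinovsky, and Wang \cite{NPW} constructed two families of periodic waves and proved the same slope criterion for them. They evaluated the slope numerically for $L=2\pi,3\pi,4\pi$ and for solitons, found a single change of stability, and attributed the second one in \cite{KPR} to discretization. They conjectured that each periodic family has exactly one threshold, which is positive for the odd family \cite[Conjecture 1.5]{NPW}. Wang's thesis \cite{Wang} supplements \cite{NPW} with an analysis of monotonicity at the endpoints. We have not compared that analysis with ours in detail, and we claim no priority for the signs of the slope at the ends of the branches.

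Slope criteria go back to \cite{VK}. For periodic waves of Hamiltonian systems they are expressed through the Hessian of an action integral \cite{BMR1}, whose asymptotics for small amplitudes and long periods are found in \cite{BMR2}. Counting the zeros of the slope along a whole branch is a global problem; see \cite{LRN} for the analogous question for the double-power NLS equation.

{\em Our purpose is to determine the sign of the slope on the entire branches, for all periods, and thus to replace the criterion of \cite{NPW} by a complete classification.}

\subsection{Main results}

The conserved energy and mass are
$$
H(u)=\int\left(|u_x|^2+|u|^2+\log(1-|u|^2)\right)dx,\qquad Q(u)=-\int\log(1-|u|^2)\,dx,
$$
where $u\in H^1$, $\|u\|_{L^\infty}<1$, and integrals in $x$ are taken over one period, or over $\R$ for solitons. Real profiles of standing waves $u=e^{i\omega t}\phi(x)$ are critical points of $H+\omega Q$ and solve
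\begin{equation}\label{ode}
\phi''=\frac{\phi(\omega-\phi^2)}{1-\phi^2}.
\end{equation}
By \cite[Theorems 1.1 and 1.3]{NPW}, for every $L>0$ there are two branches of solutions with minimal period $L$, unique up to translation:
\begin{itemize}
\item the {\em even waves}, with $0<\phi<1$, for $\omega\in(\omega_L,1)$, where $\omega_L=\frac{2\pi^2}{L^2+2\pi^2}$;
\item the {\em odd waves}, with $\phi(-x)=-\phi(x)$ and $|\phi|<1$, for $\omega\in(\Omega_L,1)$, where $\Omega_L=-\frac{4\pi^2}{L^2}$.
\end{itemize}
They bifurcate from $\phi=\sqrt{\omega_L}$ and from $\phi=0$, respectively. We write $\cQ(\omega)=Q(\phi)$ along either branch, and $\cQ_\infty(\omega)$ along the branch of solitons. Let
$$
L_*=\frac{2\pi}{\sqrt[4]{3}}=4.774\ldots
$$

\begin{theorem}\label{th-mass}
Along each of the three branches, every critical point of the mass is a nondegenerate maximum. Moreover, the following holds.
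\begin{enumerate}
\item[(a)] Even waves. If $L\le L_*$, then $\cQ'<0$ on $(\omega_L,1)$. If $L>L_*$, then $\cQ$ has exactly one critical point $\omega_*\in(\omega_L,1)$, and $0.4<\omega_*<0.68$.
\item[(b)] Odd waves. For every $L>0$, $\cQ$ has exactly one critical point $\Omega_*\in(\Omega_L,1)$. We have $\Omega_*>0$ if $L\ge4.6$, and $\Omega_*\to-\infty$ as $L\to0$.
\item[(c)] Solitons. $\cQ_\infty$ has exactly one critical point $\omega_\infty\in(0,1)$, and $0.4<\omega_\infty<0.68$.
\end{enumerate}
\end{theorem}

As in \cite{NPW}, a wave is called {\em energetically stable} if it is a local minimizer of $H$ at fixed $Q$, degenerate only through the symmetries. The admissible space is $H^1_{\rm per}$ for even waves, the subspace of odd functions in $H^1_{\rm per}$ for odd waves, and $H^1(\R)$ for solitons. A positive slope of the mass implies energetic stability, by \cite[Theorem 1.4]{NPW} and \cite[Theorem 2]{KPR}. The next theorem has no hypothesis on the slope.

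\begin{theorem}\label{th-stability}
Fix $L>0$.
\begin{enumerate}
\item[(a)] The even wave is energetically stable if and only if $L>L_*$ and $\omega<\omega_*$.
\item[(b)] The odd wave is energetically stable if and only if $\omega<\Omega_*$.
\item[(c)] The soliton is energetically stable if and only if $\omega<\omega_\infty$.
\end{enumerate}
In all other cases the wave is not a local minimizer of $H$ at fixed $Q$. For periodic waves strictly above the threshold, and for all even waves with $L\le L_*$, the linearization of \eqref{NLS} has a positive real eigenvalue.
\end{theorem}

\begin{remark}
Since $4.6<L_*$, Conjecture 1.5 of \cite{NPW} is true for $L>L_*$ and false for $L\le L_*$. Part (c) confirms the numerical conclusion of \cite{NPW} that the second stable interval reported in \cite{KPR} does not exist. We do not address nonlinear orbital stability, or the stability of odd waves below $\Omega_*$ under perturbations that are not odd.
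\end{remark}

\subsection{Methodology and organization of the paper}

Section \ref{sec-2} expresses $\cQ'$ and $\cQ''$ as the second and third moments of one singular weight. The task is then to show that the third moment is negative when the first two vanish.

Section \ref{sec-3} does this for odd waves and solitons. One integration by parts reduces the claim to the monotonicity of an elementary function and to its sign at the turning point.

Section \ref{sec-4} treats even waves, whose two turning points are not symmetric. We reduce all singular integrals to regular averages and to the period function of the potential $w-\log w$, which is controlled by Binet's formula. A sign-crossing argument confines the critical points to $0.4<\omega<0.68$, where we estimate $\cQ''$ directly.

Section \ref{sec-5} completes the proofs of both theorems. The only numerical input is the evaluation of a few explicit constants.

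\section{Derivatives of the mass}\label{sec-2}

Set
$$
\eps=1-\omega>0,\qquad s=-\log(1-\phi^2),\qquad p=\phi'.
$$
The first integral of \eqref{ode} reads
\begin{equation}\label{first}
p^2=c+\phi^2-\eps s,
\end{equation}
with $c<0$ for even waves, $c>0$ for odd waves, and $c=0$ for solitons. We regard $p$ and $\phi''$ as the functions of $\phi$ given by \eqref{first} and \eqref{ode}.

For a periodic orbit, an odd integer $j$, and $f$ analytic near the range of $\phi$, let $\oint fp^{-j}$ be the integral of $fp^{-j}\,d\phi$ over a complex loop around this range, oriented so that $\oint fp^{-1}=\int f(\phi)\,dx$. It equals twice the Hadamard finite part ($\fp$) of the real integral. Such integrals are analytic in $(c,\eps)$ and can be differentiated under the integral sign. Since $\oint d(f/p)=0$, we have
\begin{equation}\label{ibp}
\oint \phi''f\,p^{-3}=\int f'(\phi)\,dx.
\end{equation}
The period is $L=\oint p^{-1}$, and $\partial_cL=-\frac12\oint p^{-3}$ does not vanish; see \eqref{G-int} and Lemma \ref{lem-id} below. Hence $c$ is an analytic function of $\eps$ at fixed $L$.

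\begin{lemma}\label{lem-moments}
Along a branch with fixed $L$, let $s_0=dc/d\eps$ and $\ell=s-s_0$. Then
\begin{equation}\label{moments}
\oint \ell p^{-3}=0,\qquad \cQ'(\omega)=-\frac12\oint\ell^2p^{-3},\qquad \cQ''(\omega)=\frac34\oint\ell^3p^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
Along the branch, $d(p^2)/d\eps=-\ell$. Differentiating $L=\oint p^{-1}$ gives the first identity. Differentiating $\cQ=\oint sp^{-1}$ gives $d\cQ/d\eps=\frac12\oint s\ell p^{-3}=\frac12\oint\ell^2p^{-3}$. In the next derivative, the term containing $ds_0/d\eps$ vanishes by the first identity.
\end{proof}

\section{Concavity of the mass for odd waves and solitons}\label{sec-3}

Let $c\ge0$. We use $s\in[0,m]$ as the variable of integration, where $m=\max s$. Put
$$
k(s)=\frac{e^{-s}}{\sqrt{1-e^{-s}}},\qquad P(s)=c+1-e^{-s}-\eps s=(m-s)\,n(s).
$$
Since $P(m)=0$,
$$
n(s)=\eps-\int_0^1e^{-s-t(m-s)}\,dt .
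$$
Thus $n$ is increasing and concave, with $n(0)=c/m$. For odd waves and functions $f$ of $s$,
$$
\oint fp^{-j}=2\fp\int_0^m fkP^{-j/2}\,ds.
$$
The finite part at $m$ of $(m-s)^{-j/2}$ times an analytic function is zero for odd $j$, so integration by parts produces no boundary term at $m$.

Section \ref{sec-3-1} locates $s_0$ and introduces the monotone function. Section \ref{sec-3-2} proves concavity at critical points. Section \ref{sec-3-3} bounds the critical points of the odd branch.

\subsection{Preliminary facts}\label{sec-3-1}

\begin{lemma}\label{lem-pivot}
If $\cQ'(\omega)=0$ for an odd wave, then $0<s_0<m/3$.
\end{lemma}

\begin{proof}
The function $\sqrt s\,k(s)=e^{-3s/4}\big(\frac{s/2}{\sinh(s/2)}\big)^{1/2}$ satisfies
$$
(\log\sqrt s\,k)'\le-\frac34,\qquad (\log\sqrt s\,k)''=\frac18\left(\frac1{\sinh^2(s/2)}-\frac4{s^2}\right)\ge-\frac18 .
$$
It is therefore positive, decreasing, and convex. So is $n^{-3/2}$, and hence so is the product.

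Let $d\alpha=dt/(\pi\sqrt{t(1-t)})$ on $(0,1)$. Let $G(t)$ be $\sqrt s\,kn^{-3/2}$ at $s=mt$, normalized by $\int G\,d\alpha=1$, and let $\gamma=G(1)$. Then $\tilde G=(G-\gamma)/(1-t)$ is positive and decreasing. Since $\fp\int(1-t)^{-1}d\alpha=0$,
\begin{equation}\label{G-int}
\fp\int\frac{G}{1-t}\,d\alpha=\int\tilde G\,d\alpha>0 .
\end{equation}
In particular, $\oint p^{-3}>0$ for every odd wave.

Put $\sigma=s_0/m$. By \eqref{moments}, $\fp\int(t-\sigma)^j(1-t)^{-1}G\,d\alpha=0$ for $j=1,2$. Writing $t-\sigma=(1-\sigma)-(1-t)$, we obtain
$$
(1-\sigma)\int\tilde G\,d\alpha=1,\qquad \sigma=\int tG\,d\alpha\in(0,1).
$$
Chebyshev's integral inequality for the measures $d\alpha$ and $(1-t)\,d\alpha$ gives
$$
1-\gamma=\int(1-t)\tilde G\,d\alpha\ge\frac1{2(1-\sigma)},\qquad
\sigma=\frac\gamma2+\int t(1-t)\tilde G\,d\alpha\le\frac\gamma2+\frac{1-\gamma}4 .
$$
If $\sigma\ge1/3$, the first inequality gives $\gamma\le1/4$ and the second gives $\sigma\le5/16$, a contradiction.
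\end{proof}

Assume from now on that either $c>0$ and $0<s_0<m$, or $c=s_0=0$. Let $R=m-s_0$ and $\Lambda_0=P(s_0)$. For $s\in(s_0,m]$, define
$$
\Lambda=P-\ell P'=\Lambda_0+e^{-s_0}\left(1-(1+\ell)e^{-\ell}\right)>0,\qquad
Z=\frac{\ell^{5/2}k}{\Lambda},\qquad \xi=\sqrt{\frac{\ell}{P}},
$$
where $\xi$ is defined for $s<m$, and
\begin{equation}\label{N}
N=-\frac{Z'}{Z}=1+\frac1{2(e^s-1)}+\frac{\ell e^{-s}}{\Lambda}-\frac5{2\ell}.
\end{equation}
Since $\xi'/\xi=\Lambda/(2\ell P)$, we have
\begin{equation}\label{xi}
\ell^2kP^{-3/2}=2Z\xi',\qquad \ell^3kP^{-5/2}=\tfrac23Z(\xi^3)',\qquad Z\xi^3=\frac{\ell^2}{\Lambda}\,\ell^2kP^{-3/2}.
\end{equation}

\begin{lemma}\label{lem-N}
The functions $\ell^2/\Lambda$ and $N$ are strictly increasing on $(s_0,m]$, and
\begin{equation}\label{Nprime}
\ell^2N'>\frac12\left(1-\frac{\ell^2}{s^2}\right)+\frac{2\Lambda_0}{\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
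Let $q=\ell^2e^{-s}/\Lambda$ and $q_1=24/(12+4\ell+\ell^2)<2$. Then
$$
q=\frac{\ell^2}{e^\ell-1-\ell}\left(1-\frac{\Lambda_0}\Lambda\right)\le q_1\left(1-\frac{\Lambda_0}\Lambda\right).
$$
As $\Lambda'=\ell e^{-s}$, the logarithmic derivative of $\ell^2/\Lambda$ is $(2-q)/\ell>0$. Differentiating \eqref{N} gives
$$
\ell^2N'=\frac12-\frac{\ell^2}{8\sinh^2(s/2)}+\Phi(q),\qquad \Phi(q)=2+(1-\ell)q-q^2 .
$$
The function $\Phi$ is concave, $\Phi(0)=2$, and
$$
\Phi(q_1)=\frac{2\ell^2(\ell-2)^2}{(12+4\ell+\ell^2)^2}\ge0 .
$$
Hence $\Phi(q)\ge2(1-q/q_1)\ge2\Lambda_0/\Lambda$. Together with $2\sinh(s/2)>s$, this proves \eqref{Nprime}.
\end{proof}

\subsection{Concavity at critical points}\label{sec-3-2}

\begin{lemma}\label{lem-end}
If $\cQ'(\omega)=0$ for an odd wave, then $N(m)>0$.
\end{lemma}

\begin{proof}
Suppose that $N(m)\le0$. Then $R<5/2$ by \eqref{N}. Put $\rho=\ell/R$ and $v=\ell/s$.

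\underline{Step 1: a lower bound on $\Lambda_0/\Lambda$.} We use $e^{-t}\ge(2-t)/(2+t)$ for $t\ge0$. Since $\Lambda_0=Rn(s_0)\ge R(n(s_0)-n(0))$,
$$
e^{s_0}\Lambda_0\ge\frac{R(e^{s_0}-1)-s_0(1-e^{-R})}{m}\ge\frac{s_0R}{m}\left(\frac{s_0}2+\frac R{2+R}\right)\ge\frac{s_0R}{2+R}.
$$
Also $e^{s_0}(\Lambda-\Lambda_0)\le\ell^2/(2+\ell)$. Thus $\Lambda/\Lambda_0\le1+b\ell/s_0$, where
$$
b=\rho\,\frac{2+R}{2+R\rho}\le\rho+\frac R8<\rho+\frac12 .
$$
Consequently,
$$
\frac{\Lambda_0}\Lambda\ge\frac{s_0}{s}\,\frac1{1-(1-b)v}\ge\frac{s_0}s\left(1+\left(\tfrac12-\rho\right)v\right).
$$

\underline{Step 2: an upper bound on $N$.} Since $\frac12(1-v^2)\ge v(1-v)=vs_0/s$, inequality \eqref{Nprime} gives
$$
N'>\frac{2s_0}{s\ell^2}\big(1+(1-\rho)v\big)=-\frac d{ds}\left[\frac{2s_0}s\left(\frac1\ell-\frac1R\right)\right].
$$
Integrating from $s$ to $m$ yields $-N>\frac{2s_0}s(\frac1\ell-\frac1R)$. Therefore $\tilde Z=sZ/\ell$ satisfies
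\begin{equation}\label{Ztilde}
\frac{\tilde Z'}{\tilde Z}>\frac{s_0}{s\ell}-\frac{2s_0}{sR}.
\end{equation}

\underline{Step 3: integration by parts.} Define $\chi$ by $1/\chi=1+2s_0(m-s)/(Rs)$. By Lemma \ref{lem-pivot}, $2s_0<R$, so that $s/\chi\le m$. Moreover, $\Lambda=Rn-\ell(m-s)n'\le Rn$. Hence
$$
\frac{\chi'}\chi=\frac{2s_0m\chi}{Rs^2}\ge\frac{2s_0}{sR},\qquad
\left(\frac1\chi-1\right)\frac{\xi'}\xi\le\frac{s_0}{s\ell}.
$$
With \eqref{Ztilde}, this shows that
$$
\tilde Z\xi'-(\chi\tilde Z\xi)'=\chi\tilde Z\xi\left[\left(\frac1\chi-1\right)\frac{\xi'}\xi-\frac{\chi'}\chi-\frac{\tilde Z'}{\tilde Z}\right]<0 .
$$
The right-hand side is integrable on $(s_0,m)$, and $\chi\tilde Z\xi$ vanishes at $s_0$. Since $2\tilde Z\xi'=s\ell kP^{-3/2}$, we obtain $\fp\int_{s_0}^ms\ell kP^{-3/2}ds<0$. The integral over $(0,s_0)$ is negative too, because $\ell<0$ there. This contradicts $\oint s\ell p^{-3}=-2\cQ'(\omega)=0$.
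\end{proof}

\begin{proposition}\label{prop-odd}
For odd waves, $\cQ'(\omega)=0$ implies $\cQ''(\omega)<0$. For solitons, $\cQ_\infty'(\omega)=0$ implies $\cQ_\infty''(\omega)<0$.
\end{proposition}

\begin{proof}
Let $Y=\ell^2N/\Lambda$. If $N(m)>0$, then Lemma \ref{lem-N} shows that $Y(m)>0$ and $Y<Y(m)$ on $(s_0,m)$. The function $(Y-Y(m))\ell^2kP^{-3/2}$ is negative and integrable, so that
\begin{equation}\label{Y}
\fp\int_{s_0}^mY\ell^2kP^{-3/2}ds<Y(m)\,\fp\int_{s_0}^m\ell^2kP^{-3/2}ds .
\end{equation}

For an odd wave with $\cQ'=0$, Lemma \ref{lem-end} gives $N(m)>0$. The finite part on the right of \eqref{Y} equals $-\int_0^{s_0}\ell^2kP^{-3/2}ds<0$. Integrating by parts with \eqref{xi}, we find
$$
\fp\int_{s_0}^m\ell^3kP^{-5/2}ds=\frac23\fp\int_{s_0}^mY\ell^2kP^{-3/2}ds<0 .
$$
The integral of $\ell^3kP^{-5/2}$ over $(0,s_0)$ is also negative. Thus $\cQ''<0$ by \eqref{moments}.

For a soliton, $\cQ_\infty=\int_0^mskP^{-1/2}ds$, and the integrand is analytic at $s=0$. Take $s_0=0$, so that $Z(0)=2$ and $\xi(0)=\omega^{-1/2}$. By \eqref{xi},
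\begin{align*}
-\cQ_\infty'&=\frac12\fp\int_0^ms^2kP^{-3/2}ds=-2\omega^{-1/2}+\int_0^mNZ\xi\,ds,\\
2\cQ_\infty''&=\frac32\fp\int_0^ms^3kP^{-5/2}ds=-2\omega^{-3/2}+\fp\int_0^mYs^2kP^{-3/2}ds .
\end{align*}
If $\cQ_\infty'=0$, the first line shows that $N$ is positive somewhere, hence $N(m)>0$. The right-hand side of \eqref{Y} vanishes, and the second line gives $\cQ_\infty''<0$.
\end{proof}

\subsection{Bounds on the critical points of the odd branch}\label{sec-3-3}

\begin{lemma}\label{lem-large}
For every $L_0>0$ there is $C>0$ such that $\cQ'(\omega)<0$ for all odd waves with $L\le L_0$ and $1-\omega<C(1+4\pi^2/L^2)$.
\end{lemma}

\begin{proof}
Since $-\phi''=(\eps e^s-1)\phi$ and $\phi$ has zero mean, Wirtinger's inequality gives $\eps e^m\ge1+4\pi^2/L^2$. It therefore suffices to prove that $\cQ'<0$ for large $m$, uniformly in $L\le L_0$.

Let $m\ge2$. From $p^2\le c+\phi^2$ we get $c\ge(1-e^{-m})/\sinh^2(L_0/4)$. Hence $n(m)/n(0)\le\eps m/c\le(1+c)/c$ is bounded. Concavity gives $0\le n'/n\le1/s$. The weight $\tilde k=k\,(n(m)/n)^{3/2}$ thus satisfies $\tilde k\ge k$, and $|\tilde k|+|\tilde k'|=O(e^{-m/2})$ on $[m/2,m]$. For $j=0,1,2$,
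$$
\fp\int_0^ms^j\tilde k\left(1-\frac sm\right)^{-3/2}ds=\int_0^{m/2}s^j\tilde k\left(1-\frac sm\right)^{-3/2}ds+O(m^4e^{-m/2}).
$$
The $2\times2$ moment matrix of the integrals on the right dominates the Gram matrix of $\{1,s\}$ in $L^2((0,1),k\,ds)$. So for large $m$ the moment matrix on the left is positive definite. Then $\oint\ell^2p^{-3}>0$, whatever the value of $s_0$.
\end{proof}

\begin{lemma}\label{lem-negative}
If $\cQ'(\omega)=0$ for an odd wave with $\omega\le0$, then $L<4.6$.
\end{lemma}

\begin{proof}
We have $\eps\ge1$ and $\Lambda(m)=R(\eps-e^{-m})$. Lemma \ref{lem-end} and \eqref{N} give
$$
\frac52<R\left(1+\frac1{2(e^m-1)}+\frac1{\eps e^m-1}\right)<m+\frac{3m}{2(e^m-1)} .
$$
The last expression increases with $m$ and is less than $2.47$ at $m=2$. Hence $m>2$.

Let $\phi_+=\max\phi$, so that $m/\phi_+^2>2/(1-e^{-2})>2.31$. Since $(s-\phi^2)/\phi^4$ increases with $|\phi|$,
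$$
p^2\ge(m-\phi_+^2)-(s-\phi^2)\ge(m-\phi_+^2)\left(1-\phi^4/\phi_+^4\right).
$$
Therefore $L\le4\,(1.31)^{-1/2}\int_0^1(1-t^4)^{-1/2}dt<4.6$, because the integral equals $1.3110\ldots$
\end{proof}

\section{Concavity of the mass for even waves}\label{sec-4}

Let $0<\omega<1$ and $c<0$. We write
$$
a=\sqrt\omega,\qquad \zeta=a+\phi,\qquad y=a/\zeta,\qquad w=(1-\phi^2)/\eps .
$$
Then $p^2=\eps(h+1-w+\log w)$, where $h=(c+\omega)/\eps+\log\eps$. The even waves of all periods fill the region
$$
0<h<h_\infty(\omega):=\omega/\eps+\log\eps .
$$
The function $h_\infty$ increases from $0$ to $\infty$. The boundary $h=0$ corresponds to the constant solutions, and $h=h_\infty$ to the solitons. Define
$$
\tau(h)=\int\frac{dw}{\sqrt{h+1-w+\log w}},
$$
with the integral taken between the two zeros of the radicand. Then $S:=\int\phi\,dx=\sqrt\eps\,\tau(h)$, and we introduce the average
\begin{equation}\label{average}
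\langle g\rangle:=\frac1S\int g(\phi)\,\phi\,dx=\frac1{\tau(h)}\int\frac{g(\sqrt{1-\eps w})\,dw}{\sqrt{h+1-w+\log w}} .
\end{equation}

Section \ref{sec-4-1} estimates $\tau$ and the averages. Section \ref{sec-4-2} derives formulas for $\cQ'$ and $\cQ''$. Section \ref{sec-4-3} localizes the critical points, and Section \ref{sec-4-4} proves concavity there.

\subsection{Preliminary estimates}\label{sec-4-1}

The Laplace transform of a period function, used in the next proof, is a known device; see Rothe \cite{Rothe} for the Volterra--Lotka system.

\begin{lemma}\label{lem-tau}
Let $\theta=12\tau'/\tau$. Then $\theta(0)=1$, $0<\theta\le1$, and $\tau''\le\tau/288$. If $h\le1$, then $\theta\ge8/9$.
\end{lemma}

\begin{proof}
By Fubini's theorem, for $\lambda>0$,
$$
\int_0^\infty e^{-\lambda h}\tau(h)\,dh=\sqrt{\frac\pi\lambda}\int_0^\infty e^{-\lambda(w-1-\log w)}dw=\frac{\pi\sqrt2}{\lambda}\cdot\frac{\Gamma(\lambda)e^\lambda}{\sqrt{2\pi}\,\lambda^{\lambda-1/2}} .
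$$
Binet's formula \cite[\S12.31]{WW} states that the last fraction equals $\exp\int_0^\infty e^{-\lambda t}\beta(t)\,dt$, where
$$
\beta(t)=\frac1t\left(\frac12-\frac1t+\frac1{e^t-1}\right)=\sum_{j\ge1}\frac2{t^2+4\pi^2j^2}.
$$
The function $\beta$ is positive and decreasing, with $\beta(0)=\frac1{12}$ and $\beta(t)\ge\frac1{12}-\frac{t^2}{720}$. In terms of convolution on $[0,\infty)$, the function $\hat\tau=\tau/(\pi\sqrt2)$ therefore satisfies
$$
\hat\tau=\sum_{j\ge0}\frac{1*\beta^{*j}}{j!},\qquad \hat\tau'=\sum_{j\ge1}\frac{\beta^{*j}}{j!}\ge\beta .
$$
Both series, and the derivative of the second, converge locally uniformly. From $\beta^{*j}\le\frac1{12}1*\beta^{*(j-1)}$ we get $\tau'\le\tau/12$. From $\beta'\le0$ and $(\beta^{*j})'\le\frac1{12}\beta^{*(j-1)}$ for $j\ge2$ we get $\tau''\le\tau'/24$. Finally, $\hat\tau\le e^{h/12}$, so that $\theta\ge(1-h^2/60)e^{-h/12}>8/9$ for $h\le1$.
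\end{proof}

\begin{lemma}\label{lem-average}
If $g$ is smooth, decreasing, and convex on $[0,1]$, then
$$
g(a)\le\langle g\rangle\le\frac1a\int_0^ag(t)\,dt .
$$
In particular, $\langle y\rangle\le\log2$, $\langle y^2\rangle\le\frac12$, $\frac18\le\langle y^3\rangle\le\frac38$, and $\langle y^4\rangle\ge\frac12\langle y^3\rangle$.
\end{lemma}

\begin{proof}
Integrating $\phi''=\omega\phi-\eps\phi^3/(1-\phi^2)$ shows that
$$
d\nu=\frac{\eps\phi\,dx}{S(1-\phi^2)}
$$
is a probability measure with $\int\phi^2d\nu=\omega$. In particular $\langle\eps/(1-\phi^2)\rangle=1$. Jensen's inequality gives first $\langle\phi\rangle\le a$ and then the lower bound.

Let $\bar g(\phi)=\phi^{-1}\int_0^\phi g$. Then $\phi\bar g'=g-\bar g\le0$, and $p^2\le\omega\phi^2$ by \eqref{first}. Hence
$$
0=\int(\bar g\phi''+\bar g'p^2)\,dx\ge\int\big(\bar g\phi''+\omega\phi(g-\bar g)\big)\,dx=S\left(\omega\langle g\rangle-\int\phi^2\bar g\,d\nu\right).
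$$
The derivative of $\phi^2\bar g$ with respect to $\phi^2$ is $(g+\bar g)/2$, which decreases. By Jensen's inequality, $\int\phi^2\bar g\,d\nu\le\omega\bar g(a)$, which gives the upper bound. The last claim follows from $\langle y^4\rangle\ge\langle y^3\rangle^{4/3}$.
\end{proof}

\subsection{Formulas for the derivatives of the mass}\label{sec-4-2}

Let $z=\eps s-c=\phi^2-p^2$, and define
\begin{gather*}
M_0=\oint p^{-3},\qquad M=\oint zp^{-3},\qquad V=\oint z^2p^{-3},\\
I=\int\phi^{-2}dx,\qquad J=\int\phi^{-4}dx,\qquad K=\int(p^2+\phi^2)\,dx,\qquad W=\eps L-K .
\end{gather*}
Multiplying \eqref{ode} by $\phi$ and using Lemma \ref{lem-average}, we obtain
\begin{equation}\label{K}
K=\int\frac{\eps\phi^2\,dx}{1-\phi^2}=S\left(1-\eps\left\langle\frac1{1+\phi}\right\rangle\right)\ge\kappa S,\qquad \kappa:=1-\frac\eps a\log(1+a).
\end{equation}

\begin{lemma}\label{lem-id}
We have $\omega M_0=M-I<0$ and
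\begin{align}
M&=\eps\int\zeta^{-2}dx-\frac{a\theta}{6\eps}S,\label{M}\\
V&=\omega M-W=K-S\left(\frac{a^3\theta}{6\eps}+\frac\eps a\langle y+y^2\rangle\right).\label{V}
\end{align}
With $\eta=M/I<1$, the function $F:=-2\eps^2\cQ'(\omega)$ satisfies
\begin{equation}\label{F}
F=\frac{\omega M}{1-\eta}-W=V+\frac{\omega\eta M}{1-\eta}=\eps\int\left(\frac\ell{\phi^2}-2\right)dx .
\end{equation}
In particular, $F\ge V$.
\end{lemma}

\begin{proof}
Apply \eqref{ibp} with $f$ equal to $(1-\phi^2)/\phi$, to $\phi(1-\phi^2)$, and to $(1-\phi^2)/\zeta=\eps/\zeta+a-\phi$. This gives
\begin{gather*}
\oint(\phi^2-\omega)p^{-3}=I+L,\qquad \oint\phi^2(\phi^2-\omega)p^{-3}=\int(3\phi^2-1)\,dx,\\
\oint\phi(\phi-a)p^{-3}=L+\eps\int\zeta^{-2}dx .
\end{gather*}
The first identity yields $M-\omega M_0=I$. The second, with
$$
z(z-\omega)=\phi^2(\phi^2-\omega)+p^2(\omega-2\phi^2)+p^4,
$$
yields $V-\omega M=-W$. The third yields \eqref{M}, because
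\begin{equation}\label{tau1}
\oint\phi p^{-3}=-2\partial_cS=-\frac{2\tau'}{\sqrt\eps}=-\frac{\theta S}{6\eps}.
\end{equation}
As $\eps\zeta^{-2}<\phi^{-2}$, we get $M<I$. The last form of \eqref{V} follows from $1-y=\phi y/a$.

By \eqref{moments}, $\eps\ell=z-r$ with $r=M/M_0=-\omega\eta/(1-\eta)$, and $F=V-rM$. This gives the first two forms of $F$, and also $F=-W-rI$. Finally,
\begin{equation}\label{logder}
\int\frac{p^2}{\phi^2}\,dx=\int\frac{\phi''}\phi\,dx=\omega L-K,
\end{equation}
so that $\eps\int\ell\phi^{-2}dx=\eps L+K-rI=F+2\eps L$.
\end{proof}

We differentiate in the $(c,\eps)$ plane along the vector fields
$$
D_1=\eps\partial_\eps+c\,\partial_c,\qquad D_2=D_1+\omega\,\partial_c .
$$
They satisfy $D_1z=z$, $D_1p^2=-z$, $D_1h=-\omega/\eps$, $D_2h=0$, and $[D_1,D_2]=[D_2,\partial_c]=-\partial_c$. From $L=\oint p^{-1}$ and $K=\oint(2p+zp^{-1})$ we obtain
\begin{equation}\label{first-der}
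2D_1L=M,\quad 2D_2L=I,\quad 2\partial_cK=-M,\quad 2D_1K=V,\quad 2D_2K=-W .
\end{equation}

\begin{lemma}\label{lem-second}
If $F=0$, then $2\eps^3(1-\eta)^3\cQ''(\omega)=X_1-K+X_2$, where
\begin{align*}
X_1&=S\left[\frac{2a^5}{\eps^2}\frac{\tau''}\tau+\frac{(5-\omega)a\theta}{16\eps}-\frac\eps{4a^3}\big\langle(6-2\omega)y^3+3\eps y^4\big\rangle\right],\\
X_2&=\big(1-(1-\eta)^3\big)K+\left(3+\frac\omega2\right)\eta M-\left(\frac32+\omega\right)\eta^2M+\frac32\omega\eta^3J .
\end{align*}
\end{lemma}

\begin{proof}
\underline{Step 1: derivatives of $M$ and $I$.} The commutators and \eqref{first-der} give
$$
D_2M=\partial_cW-M=-\tfrac12(\eps M_0+M),\qquad D_1I=D_2M+M_0 .
$$
We compute $D_2I$ from $I=S\langle\phi^{-3}\rangle$ and \eqref{average}, using $D_2\phi=-(1-\phi^2)/(2\phi)$ at fixed $w$. Altogether,
\begin{equation}\label{second-der}
\omega D_2M=\frac{\eps I-M}2,\qquad \omega D_1I=\frac{M-(1+\omega)I}2,\qquad D_2I=\frac32J-I .
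\end{equation}
Next we apply $D_1$ to $M=\eps\oint\zeta^{-2}p^{-1}-2a\tau'/\sqrt\eps$. Since $D_1a=-\eps/(2a)$,
$$
D_1M=\int\left(\frac\eps{2\zeta^2}+\frac{\eps^2}{a\zeta^3}\right)dx+\frac\eps2\oint\frac{\phi^2}{\zeta^2}p^{-3}+\frac{\theta S}{12a\eps}+\frac{2a^3\tau''}{\eps^{3/2}} .
$$
We have $4a\phi^2/\zeta^2=\phi-\phi''f$, where
$$
f=\frac{(a-\phi)(1-\phi^2)}{\zeta^3}=\frac{2a\eps}{\zeta^3}+\frac{4\omega-\eps}{\zeta^2}-\frac{4a}\zeta+1 .
$$
By \eqref{ibp} and \eqref{tau1},
$$
\omega D_1M=\frac{2a^5\tau''}{\eps^{3/2}}+\frac{(3+\omega)a\theta}{48\eps}S+\frac\eps{4\omega}\int\big((3+\omega)y^3+3\eps y^4\big)\,dx .
$$
Now use \eqref{M}, $1-y=\phi y/a$, and the factorization
$$
(3+\omega)y^3+3\eps y^4-(6-2\omega)y^2=-y^2(1-y)(6-2\omega+3\eps y).
$$
They show that $\omega D_1M-\frac{3-\omega}2M=X_1$.

\underline{Step 2: the derivative along the branch.} The field $D=D_1-\eta D_2$ annihilates $L$, and $D\eps=(1-\eta)\eps$. At $F=0$ we thus have $DF=2\eps^3(1-\eta)\cQ''$, and also $2DK=V+\eta W=(1-\eta)F=0$. Differentiating $F=\omega MI/(I-M)-\eps L+K$ gives
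\begin{align*}
(1-\eta)^2DF={}&-(1-\eta)^2\eps M-(1-\eta)^3\eps L\\
&+\omega\left(D_1M-\eta D_2M-\eta^2D_1I+\eta^3D_2I\right).
\end{align*}
Substituting \eqref{second-der}, $\eta I=M$, and $\eps L=K+\omega M/(1-\eta)$, we find that this equals $\omega D_1M-\frac{3-\omega}2M-K+X_2$.
\end{proof}

\subsection{Localization of the critical points}\label{sec-4-3}

\begin{lemma}\label{lem-cross}
For fixed $h$, the function $\omega\mapsto F$ has at most one zero, and it changes sign there from negative to positive.
\end{lemma}

\begin{proof}
At fixed $h$ we have $D_2=-\eps\partial_\omega$, so it suffices to show that $F=0$ implies $D_2F<0$. In the variable $w$, the integral $\oint\ell^2p^{-3}$ is a constant multiple of
$$
\oint\frac{(\ell_0-\log w)^2\,dw}{\sqrt\eps\,\phi\,(h+1-w+\log w)^{3/2}},\qquad \ell_0=-s_0-\log\eps .
$$
Its derivative with respect to $\ell_0$ vanishes by \eqref{moments}, and $D_2\log(\sqrt\eps\,\phi)=1-1/(2\phi^2)$. At $F=0$, we use $\oint\ell^2p^{-3}=0$ and then \eqref{ibp} with $f=\ell^2(1-\phi^2)/\phi^3$ to obtain
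$$
\frac{2\omega}{\eps^2}D_2F=\oint\frac{\omega-\phi^2}{\phi^2}\,\ell^2p^{-3}=\int\left(\frac{4\ell}{\phi^2}-(3-\phi^2)\frac{\ell^2}{\phi^4}\right)dx .
$$
By \eqref{F}, $\int\ell\phi^{-2}dx=2L$, and hence $\int\ell^2\phi^{-4}dx\ge4L$ by the Cauchy--Schwarz inequality. Since $3-\phi^2>2$, the right-hand side is negative.
\end{proof}

\begin{proposition}\label{prop-local}
For even waves of any period, $\cQ'(\omega)>0$ if $\omega\le0.4$, and $\cQ'(\omega)<0$ if $\omega\ge0.68$. The same holds for $\cQ_\infty'$.
\end{proposition}

\begin{proof}
\underline{The line $\omega=0.4$.} Let $\bar M=\eps\int\zeta^{-2}dx$. Then $M<\bar M\le\eps I/(1+a)^2<I/4$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\frac{\bar M^2}I\le\eps^2\int\frac{\phi^2}{\zeta^4}\,dx=\frac{\eps^2S}{a^3}\langle y^3-y^4\rangle .
\end{equation}
The first form of $F$ in \eqref{F} increases with $M$, so $F\le\omega\bar M-W+\frac43\omega\bar M^2/I$. Using $y^3-y^4\le y^2/4$, \eqref{K}, and the lower bound in Lemma \ref{lem-average}, we obtain
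$$
\frac VS\le\frac FS\le1-\eps\left\langle\frac1{1+\phi}\right\rangle-\frac\eps a\left\langle y+\left(1-\frac\eps3\right)y^2\right\rangle\le a-\frac\eps a\left(\frac34-\frac\eps{12}\right)=-\frac{0.02}a .
$$

\underline{The line $\omega=0.68$.} By \eqref{K}, \eqref{V}, and Lemmas \ref{lem-tau} and \ref{lem-average},
$$
\frac FS\ge\frac VS\ge\kappa-\frac{a^3}{6\eps}-\frac\eps a\left(\log2+\frac12\right)>0.766-0.293-0.464>0 .
$$

\underline{Solitons.} By \eqref{average}, \eqref{K}, and \eqref{V}, the functions $S$, $K$, and $V$ extend continuously to $c=0$, where $S$ and $K$ take their values at the soliton. Integrating $2D_1K=V$ along the rays $c/\eps=\mathrm{const}$ and passing to the limit gives $V=2\eps\,dK/d\eps$ on $c=0$. The soliton is a critical point of $H+\omega Q=K-\eps Q$, so $dK=\eps\,d\cQ_\infty$. Hence
\begin{equation}\label{Vsol}
V|_{c=0}=-2\eps^2\cQ_\infty'(\omega).
\end{equation}
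The two estimates above give $\cQ_\infty'(0.4)>0>\cQ_\infty'(0.68)$. By Proposition \ref{prop-odd}, $\cQ_\infty'$ has at most one zero, and the claim for solitons follows.

\underline{Conclusion.} If $\omega\le0.4$, then $h<h_\infty(0.4)$, and Lemma \ref{lem-cross} gives $F<0$. If $\omega\ge0.68$ and $h<h_\infty(0.68)$, the same lemma gives $F>0$. In the remaining case, $h=h_\infty(\omega_h)$ for some $\omega_h\in[0.68,\omega)$. By \eqref{Vsol}, $F\ge V>0$ at this $h$ for frequencies slightly above $\omega_h$. Lemma \ref{lem-cross} again gives $F>0$ at $\omega$.
\end{proof}

\subsection{Concavity at critical points}\label{sec-4-4}

\begin{proposition}\label{prop-even}
For even waves, $\cQ'(\omega)=0$ implies $\cQ''(\omega)<0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-local}, $0.4<\omega<0.68$. Hence $h<h_\infty(0.68)<1$ and $8/9\le\theta\le1$. The function $\kappa$ in \eqref{K} increases with $\omega$, so $\kappa>0.53$. Put $\mu=\langle y^3\rangle\in[\frac18,\frac38]$. Lemmas \ref{lem-tau} and \ref{lem-average} give
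\begin{equation}\label{X1}
\frac{X_1}S\le A(\omega)-\frac{\eps(15-7\omega)}{8a^3}\mu,\qquad A(\omega):=\frac{a^5}{144\eps^2}+\frac{(5-\omega)a}{16\eps}.
\end{equation}
We claim that
\begin{equation}\label{X2}
X_2\le\frac{3\eps^2}{8\omega}K+\frac{\eps S\mu}{8a^3}\left(2(6+\omega)\eps+\frac{9a\eps^2}\kappa\right).
\end{equation}

If $\eta\le0$, then \eqref{M} gives $|M|\le aS/(6\eps)<0.43\,S$. Therefore
$$
X_2\le(|\eta|+\eta^2)\left(\tfrac72|M|-3K\right)\le0,
$$
and \eqref{X2} holds.

If $\eta>0$, then $X_2\le3\eta K+(3+\frac\omega2)\eta M+\frac32\omega\eta^3J$. We estimate the three terms in turn. First, \eqref{M}, $\phi^2/\zeta^2\le\phi/(4a)$, and $\theta\ge8/9$ give
$$
\eta\le\max_{\phi\ge0}\left(\frac{\eps\phi}{4a}-\frac{4a\phi^3}{27\eps}\right)=\frac{\eps^2}{8\omega}.
$$
Second, \eqref{CS} and Lemma \ref{lem-average} give $\eta M\le\eps^2S\mu/(2a^3)$.

Third, \eqref{first} gives $|c|\le\omega\phi^2$, hence $|c|J\le\omega I$. By \eqref{first} and \eqref{logder},
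$$
|c|I=\eps\int\left(\frac1{1-\phi^2}-\frac s{\phi^2}\right)dx=\eps\int\sum_{j\ge1}\frac{j}{j+1}\phi^{2j}\,dx\ge\frac K2 .
$$
Thus $J\le2\omega I^2/K$. H\"older's inequality gives $M^3\le\bar M^3\le\eps^3I\big(\int\phi\zeta^{-3}dx\big)^2=\eps^3IS^2\mu^2/\omega^3$. Consequently,
$$
\frac32\omega\eta^3J\le\frac{3\omega^2M^3}{IK}\le\frac{3\eps^3S^2\mu^2}{\omega K}\le\frac{9\eps^3S\mu}{8\omega\kappa}.
$$
This proves \eqref{X2}.

Combining \eqref{K}, \eqref{X1}, and \eqref{X2}, we obtain
$$
\frac{X_1-K+X_2}S\le A(\omega)-\left(1-\frac{3\eps^2}{8\omega}\right)\kappa-\frac{\eps\mu}{8a^3}B(\omega),
$$
where $B(\omega):=3+3\omega+2\omega^2-9a\eps^2/\kappa$. On $[0.4,0.68]$, the function $B$ is increasing, $B(0.4)>0.6$, and $\eps\mu/(8a^3)\ge\eps/(64a^3)>1/113$. It remains to check that
$$
A(\omega)<C(\omega):=\left(1-\frac{3\eps^2}{8\omega}\right)\kappa+\frac{B(\omega)}{113}.
$$
Both $A$ and $C$ increase on this interval, so the following values suffice.
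\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$[\omega_1,\omega_2]$ & $[0.40,0.45]$ & $[0.45,0.53]$ & $[0.53,0.60]$ & $[0.60,0.65]$ & $[0.65,0.68]$\\
\hline
$A(\omega_2)<$ & $0.351$ & $0.440$ & $0.545$ & $0.646$ & $0.722$\\
\hline
$C(\omega_1)>$ & $0.360$ & $0.447$ & $0.571$ & $0.668$ & $0.731$\\
\hline
\end{tabular}
\end{center}
Lemma \ref{lem-second} now gives $\cQ''<0$.
\end{proof}

\section{Stability thresholds}\label{sec-5}

\subsection{Proof of Theorem \ref{th-mass}}

Propositions \ref{prop-odd} and \ref{prop-even} give the first assertion. Thus, on each branch, the slope has at most one zero, and it can only change sign from positive to negative. Part (c) follows from Proposition \ref{prop-local}.

For odd waves, $\cQ>0$ and $\cQ\to0$ as $\omega\to\Omega_L$, so $\cQ'$ is positive somewhere. Lemma \ref{lem-large} shows that $\cQ'<0$ near $\omega=1$. Hence $\Omega_*$ exists. The same lemma gives $\Omega_*\to-\infty$ as $L\to0$, and Lemma \ref{lem-negative} gives $\Omega_*>0$ for $L\ge4.6$. This proves (b).

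For even waves, let $\omega\to\omega_L$, so that $h\to0$, $\phi\to a$, and $\theta\to1$. By \eqref{K} and \eqref{M}, in this limit
$$
I=\frac L\omega,\qquad W=(1-2\omega)L,\qquad \eta=\frac\eps4-\frac{\omega^2}{6\eps}.
$$
Then \eqref{F} gives
$$
\lim_{\omega\to\omega_L}\cQ'(\omega)=\frac{L\,(3-6\omega_L-\omega_L^2)}{(1-\omega_L)(9-6\omega_L-\omega_L^2)} .
$$
This limit has the sign of $2\sqrt3-3-\omega_L$, which is the sign of $L-L_*$.

If $L>L_*$, Proposition \ref{prop-local} yields a zero $\omega_*\in(0.4,0.68)$ of $\cQ'$. If $L<L_*$, the slope starts negative and therefore stays negative. If $L=L_*$, continuity in $L$ gives $\cQ'\le0$ on $(\omega_L,1)$. A zero is then impossible, because $\cQ'$ would be positive just to its left. This proves (a). \qed

\subsection{Proof of Theorem \ref{th-stability}}

Stability for positive slope is the criterion quoted from \cite{KPR,NPW}. By Theorem \ref{th-mass}, two cases remain. We write $\cQ$ for the mass on any of the three branches, $(\cdot,\cdot)$ for the $L^2$ inner product, and $\varrho=1-\phi^2$. The Hessian of $H+\omega Q$ acts on the real and imaginary parts of a perturbation by
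$$
\mathcal L_+=-\partial_x^2+1-\frac{\eps(1+\phi^2)}{\varrho^2},\qquad \mathcal L_-=-\partial_x^2+1-\frac\eps\varrho .
$$

\underline{Negative slope.} We follow the classical argument of \cite{VK}. The function $\psi=\partial_\omega\phi$ satisfies $\mathcal L_+\psi=-\phi/\varrho$, so $(\mathcal L_+\psi,\psi)=-\cQ'/2>0$. Also $(\mathcal L_+\phi,\phi)=-2\eps\int\phi^4\varrho^{-2}dx<0$. Hence
$$
v=\phi-\frac{(\mathcal L_+\psi,\phi)}{(\mathcal L_+\psi,\psi)}\,\psi
$$
is admissible, is orthogonal to $\phi/\varrho$, and satisfies $(\mathcal L_+v,v)<0$. The wave is therefore not a local minimizer at fixed mass.

The linearized equation is $\partial_tv_1=\varrho\mathcal L_-v_2$, $\partial_tv_2=-\varrho\mathcal L_+v_1$. For periodic waves, $\mathcal L_-$ is nonnegative on the admissible space and its kernel is spanned by $\phi$ \cite[Sections 4 and 5]{NPW}. The quotient
$$
\frac{(\mathcal L_+v,v)}{(\mathcal L_-^{-1}(v/\varrho),v/\varrho)},\qquad v\perp\phi/\varrho,
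$$
is bounded below, because its denominator is equivalent to $\|v\|_{H^{-1}}^2$. By compactness it attains a minimum, which is negative and which we denote by $-\lambda^2$. A minimizer solves $\varrho\mathcal L_-\varrho\mathcal L_+v=-\lambda^2v$. Thus $\lambda>0$ is an eigenvalue of the linearized equation.

\underline{The threshold.} Let $\cQ'(\omega_0)=0$, and let $\phi_\omega$ denote the profile with frequency $\omega=\omega_0+\delta$. Choose $\gamma=O(\delta^2)$ such that $u_\delta=(1+\gamma)\phi_\omega$ has mass $\cQ(\omega_0)$. Since $\phi_\omega$ is a critical point of $H+\omega Q$,
$$
H(u_\delta)-H(\phi_{\omega_0})=\int_{\omega_0}^{\omega}(\omega-t)\,\cQ'(t)\,dt+O(\delta^4)=\frac16\cQ''(\omega_0)\,\delta^3+O(\delta^4).
$$
This is negative for small $\delta>0$, so the wave at the threshold is not a local minimizer. \qed

\begin{thebibliography}{99}

\bibitem{BMR1} S. Benzoni-Gavage, C. Mietka, and L. M. Rodrigues, {\em Co-periodic stability of periodic waves in some Hamiltonian PDEs}, arXiv:1505.01382.

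\bibitem{BMR2} S. Benzoni-Gavage, C. Mietka, and L. M. Rodrigues, {\em Stability of periodic waves in Hamiltonian PDEs of either long wavelength or small amplitude}, arXiv:1710.03936.

\bibitem{KPR} P. G. Kevrekidis, D. E. Pelinovsky, and R. M. Ross, {\em Stability of smooth solitary waves under intensity-dependent dispersion}, IMA J. Appl. Math. {\bf 89} (2024), 989--1005; arXiv:2408.11192.

\bibitem{LRN} M. Lewin and S. Rota Nodari, {\em The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, arXiv:2006.02809.

\bibitem{NPW} F. Natali, D. E. Pelinovsky, and S. Wang, {\em Stability of periodic waves in the model with intensity-dependent dispersion}, arXiv:2603.28514.

\bibitem{Rothe} F. Rothe, {\em The periods of the Volterra--Lotka system}, J. Reine Angew. Math. {\bf 355} (1985), 129--138.

\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, {\em Stationary solutions of the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum Electron. {\bf 16} (1973), 783--789.

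\bibitem{Wang} S. Wang, {\em Periodic waves of nonlinear Schr\"odinger equation with intensity-dependent dispersion}, B.Sc. thesis, McMaster University, April 2026.

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\em A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
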